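\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}

\newenvironment{numitem}
  {\refstepcounter{equation}\begin{itemize}\item[(\theequation)]}
  {\end{itemize}}
\newenvironment{nameditem}[1]
  {\begin{itemize}\item[(#1)]\em}
  {\end{itemize}}

\begin{document}

\title{A Short Proof of Half-Integrality for\\
Min-Cost Node-Capacitated Multiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the nodes of an undirected graph carry nonnegative integer capacities and
costs, and let some of them be terminals. Babenko and Karzanov proved that the
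problem of finding a cheapest maximum multiflow between the terminals has
half-integer optimal primal and dual solutions, computable in strongly
polynomial time.

We give a short proof of this theorem. The dual problem reduces to a linear
system with at most two variables per constraint, so the optimal value is
half-integer for all costs. The loads of a suitable optimal multiflow are
integer combinations of such values. Once doubled, these loads define an inner
Eulerian graph, which splits into the required paths. The existence proof
assumes only elementary linear programming and Menger's theorem.
\end{abstract}

\noindent\emph{Keywords}: minimum cost multiflow, half-integrality, inner
Eulerian graph

\section{Introduction}

\subsection{Multiflows}

Let $G$ be a loopless undirected graph with node set $VG$ and edge set $EG$.
We fix a set $T\subseteq VG$ of \emph{terminals} and call the remaining nodes
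\emph{inner}. For functions $w,w'$ on $VG$, we write $w\cdot w'$ for their inner
product, and $w(P)$ for the sum of $w$ over the nodes of a path $P$, ends
included. The function $\chi^v$ is 1 at the node $v$ and 0 elsewhere.
\emph{Half-integer} means having values in $\frac12\Z$.

A \emph{$T$-path} is a simple path that joins two different terminals and meets
no other terminal. Clearly,
\begin{numitem}\label{eq:walk}
every walk between two different terminals contains a $T$-path.
\end{numitem}
Hence nothing is gained in the problems below by allowing paths to revisit nodes
or to pass through terminals.

A \emph{multiflow} $F$ gives each $T$-path $P$ a weight $F(P)\in\Q_+$. Its
\emph{value} $\val(F)$ is the total weight. The \emph{load} $\hat F(v)$ of a
node $v$ is the total weight of the paths containing $v$, and the load
$\hat F(e)$ of an edge $e$ is defined in the same way. The symbol $\hat F$ alone
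denotes the vector of node loads. Given \emph{capacities} $c\colon VG\to\Z_+$
and \emph{costs} $a\colon VG\to\Z_+$, we call $F$ \emph{feasible} if
$\hat F\le c$. Our subject is the problem:
\begin{nameditem}{$N$}
Among the feasible multiflows of largest value, find one whose cost
$a\cdot\hat F$ is smallest.
\end{nameditem}

\subsection{Previous results}

For capacities on edges and zero costs, a half-integer optimal multiflow exists
by a theorem of Lov\'asz~\cite{lov} and Cherkassky~\cite{cher}.
Karzanov extended this to arbitrary nonnegative edge costs; see~\cite{kar}. For
capacities on nodes and zero costs, dual half-integrality is due to Garg,
Vazirani and Yannakakis~\cite{GVY}, and primal half-integrality to
Pap~\cite{pap}. Hirai~\cite{hir18} gave a combinatorial strongly polynomial
algorithm for that case.

Problem ($N$) itself was settled by Babenko and Karzanov~\cite{BK}, who
obtained primal and dual half-integrality together with a strongly polynomial
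algorithm. They encode the shortest $T$-paths for an optimal dual solution in a
bidirected graph, and then analyze a canonical odd barrier for integer flows in
it. Hirai~\cite{hir13} proved half-integrality more generally, for terminal
pairs weighted by a tree metric, through a duality with the location of subtrees
in a tree. Hirai and Ikeda~\cite{HI} recover a half-integer optimum from a
bisubmodular flow, as part of a combinatorial weakly polynomial algorithm. Each
of these three proofs fixes an optimal dual solution and studies the flows that
are complementary to it.

\subsection{New results}

We reprove the theorem of~\cite{BK} in full. The main observation is that primal
half-integrality follows from the half-integrality of the optimal \emph{value},
provided that the latter is known for all costs. This removes the need to
describe complementary flows. In particular, we use no geodesic subgraph, no
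bidirected or bisubmodular flows, and no reduction to positive costs.

The tools have earlier sources. Passing from optimal values to coordinates is
the argument of Hoffman~\cite{hof} and Edmonds and Giles~\cite{EG}.
In~\cite[Sec.~6.1]{BK} it is applied in the opposite direction, from the primal
to the dual. Our dual system is a stripped-down form of the one
in~\cite[Sec.~6.2]{BK}, with nodes assigned to nearest terminals in the spirit
of~\cite{GVY}. The passage from loads to paths is a case of the
Lov\'asz--Cherkassky theorem. Fukunaga~\cite{fuk} also finds half-integer edge
values first and paths afterwards, in an edge-capacitated problem with demands.

The existence proof occupies Section~\ref{sec:primal}, Subsection~\ref{ssec:poly}
and the Appendix, where the needed case of the Lov\'asz--Cherkassky theorem is
proved. The algorithms are in Section~\ref{sec:alg} and
Subsection~\ref{ssec:dualalg}.

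\section{Preliminaries}

\subsection{Parametric problem and its dual}

As in~\cite{kar,BK}, we merge the two objectives of ($N$) by means of a
parameter $\lambda\in\Z_+$:
\begin{nameditem}{$N_\lambda$}
Maximize $\lambda\val(F)-a\cdot\hat F$ over the feasible multiflows $F$.
\end{nameditem}
The feasible multiflows are the rational points of a nonempty rational polytope.
The dual linear program is:
\begin{nameditem}{$D_\lambda$}
Minimize $c\cdot l$ over the functions $l\colon VG\to\Q_+$ such that
$a(P)+l(P)\ge\lambda$ for all $T$-paths $P$.
\end{nameditem}
Regarding $G,T,c$ as fixed, we denote the common optimal value of the two
programs by $\opt(a,\lambda)$.

\begin{theorem}[Babenko and Karzanov~\cite{BK}]\label{th:main}
For all $c,a\colon VG\to\Z_+$ and $\lambda\in\Z_+$, each of the problems $(N)$,
$(N_\lambda)$ and $(D_\lambda)$ has a half-integer optimal solution. Such
solutions can be computed in strongly polynomial time.
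\end{theorem}

We need one standard fact about linear functions $\phi,\psi$ on a polytope:
\begin{numitem}\label{eq:lex}
for all sufficiently large $K$, the maximizers of $K\phi-\psi$ are exactly the
points that minimize $\psi$ among the maximizers of $\phi$.
\end{numitem}
Indeed, both sets are faces, and they have the same vertices for large $K$
because the polytope has finitely many vertices. In particular, ($N$) and
($N_\lambda$) have the same optimal solutions for large $\lambda$. So the
existence claim for ($N$) follows from that for ($N_\lambda$).

\subsection{Translating edge loads to node loads}

Subdivide each edge $uv$ by a new inner node of cost 0 and capacity $c(u)$.
This affects neither the feasible multiflows nor their values and costs. In the
new graph,
\begin{numitem}\label{eq:subdiv}
each edge $e$ has an end $v$ such that $\hat F(e)=\hat F(v)$ for all
multiflows~$F$.
\end{numitem}
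We assume \eqref{eq:subdiv} when constructing primal solutions. The dual problem
is treated for an arbitrary graph.

\section{Primal half-integrality}\label{sec:primal}

\subsection{From optimal values to loads}

Duality enters the proof only through the following statement.

\begin{prop}\label{prop:value}
The number $\opt(a,\lambda)$ is half-integer for all $a\colon VG\to\Z_+$ and
$\lambda\in\Z_+$.
\end{prop}

Its proof, in Subsection~\ref{ssec:poly}, uses nothing from
Sections~\ref{sec:primal} and~\ref{sec:alg}.

Number the nodes $v_1,\dots,v_n$. Let $F^*$ be an optimal solution to
($N_\lambda$) whose load vector $(\hat F^*(v_1),\dots,\hat F^*(v_n))$ is
lexicographically smallest.

\begin{lemma}\label{lm:loads}
All node and edge loads of $F^*$ are half-integer.
\end{lemma}

\begin{proof}
For positive integers $K_1,\dots,K_n$, put $a_0:=a$, $\lambda_0:=\lambda$ and
\begin{equation}\label{eq:perturb}
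a_i:=K_ia_{i-1}+\chi^{v_i},\qquad \lambda_i:=K_i\lambda_{i-1}
\qquad (i=1,\dots,n).
\end{equation}
These data are nonnegative and integer. The corresponding objectives
$\Phi_i(F):=\lambda_i\val(F)-a_i\cdot\hat F$ satisfy
\[
\Phi_i(F)=K_i\Phi_{i-1}(F)-\hat F(v_i).
\]
By \eqref{eq:lex}, we can choose $K_1,\dots,K_n$ in turn so that the maximizers
of $\Phi_i$ are those maximizers of $\Phi_{i-1}$ that have the least load at
$v_i$. Then $F^*$ maximizes all of $\Phi_0,\dots,\Phi_n$, and therefore
\begin{equation}\label{eq:diff}
\hat F^*(v_i)=K_i\opt(a_{i-1},\lambda_{i-1})-\opt(a_i,\lambda_i).
\end{equation}
This is half-integer by Proposition~\ref{prop:value}. The claim for edges
follows from~\eqref{eq:subdiv}.
\end{proof}

\subsection{From loads to paths}\label{ssec:paths}

In a graph $H$, possibly with parallel edges, let $d(X)$ be the number of edges
with exactly one end in $X\subseteq VH$, and let $d(v):=d(\{v\})$. The graph is
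\emph{inner Eulerian} if $d(v)$ is even for each inner node $v$. For a terminal
$s$, an \emph{$s$-set} is a set $X\subseteq VH$ with $X\cap T=\{s\}$. The next
lemma is proved in the Appendix.

\begin{lemma}[Lov\'asz~\cite{lov}, Cherkassky~\cite{cher}]\label{lm:euler}
Let $H$ be a loopless inner Eulerian graph in which $d(X)\ge d(s)$ for each
$s\in T$ and each $s$-set $X$. Then $H$ has a family of edge-disjoint $T$-paths
such that each $s\in T$ is an end of exactly $d(s)$ of them.
\end{lemma}

Form $H$ by replacing each edge $e$ of $G$ with $2\hat F^*(e)$ parallel copies.
These multiplicities are integers by Lemma~\ref{lm:loads}. A $T$-path uses two
edges at each of its inner nodes and one edge at each end, so
\begin{equation}\label{eq:degrees}
d(v)=4\hat F^*(v)\quad\text{for } v\notin T,\qquad
d(s)=2\hat F^*(s)\quad\text{for } s\in T.
\end{equation}
Since the node loads are half-integer too, $H$ is inner Eulerian. If $X$ is an
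$s$-set, then every $T$-path starting at $s$ leaves $X$, whence
$d(X)\ge2\hat F^*(s)=d(s)$.

Thus Lemma~\ref{lm:euler} provides $\frac12\sum_{s\in T}d(s)=2\val(F^*)$
edge-disjoint $T$-paths in $H$. Let each of them contribute weight $\frac12$ to
its image in $G$. We obtain a half-integer multiflow $F$ with
$\val(F)=\val(F^*)$. An inner node $v$ lies on at most $d(v)/2$ of the paths,
and a terminal $s$ on $d(s)$ of them. So \eqref{eq:degrees} gives
$\hat F\le\hat F^*$. Hence $F$ is feasible and costs no more than $F^*$, which
makes it a half-integer optimal solution to ($N_\lambda$).\qed

\section{Solving ($N_\lambda$) in strongly polynomial time}\label{sec:alg}

The proof above becomes an algorithm with the help of two published
subroutines.
\begin{numitem}\label{eq:tardos}
A linear program whose constraint matrix has entries $0,\pm1$ is solvable in
strongly polynomial time, for any rational objective and right-hand side
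(Tardos~\cite{tar}).
\end{numitem}
\begin{numitem}\label{eq:ikn}
Suppose that nonnegative integer \emph{edge} capacities have an even sum at each
inner node. Then an integer multiflow of maximum value within these capacities
can be found in strongly polynomial time (Cherkassky~\cite{cher}; Ibaraki,
Karzanov and Nagamochi~\cite{IKN}).
\end{numitem}
The first two stages, which read the loads off perturbed optimal values,
follow~\cite[Secs.~4.1--4.2]{BK}.

\subsection{Computing optimal values}\label{ssec:compact}

Introduce variables $p_s(v)$ for $s\in T$ and $v\in VG$. Minimize $c\cdot l$
subject to $l\ge0$ and, for each $s\in T$,
\begin{align*}
p_s(s)&=a(s)+l(s),\\
p_s(v)-p_s(u)&\le a(v)+l(v) &&\text{for each ordered pair $u,v$ of adjacent nodes},\\
p_s(t)&\ge\lambda &&\text{for each } t\in T-\{s\}.
\end{align*}
Summation along $T$-paths shows that these constraints make $l$ feasible for
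($D_\lambda$). Conversely, let $l$ be feasible for ($D_\lambda$). Take $p_s(v)$
to be the minimum of $a(P)+l(P)$ over the $s$--$v$ paths $P$, or $\lambda$ if
there is no such path. In view of \eqref{eq:walk}, all constraints hold. So
\eqref{eq:tardos} yields $\opt(a,\lambda)$ and a rational optimal solution to
($D_\lambda$).

\subsection{Computing the loads}

Let $C:=\max_v c(v)$ and $K:=2C+1$. We claim that \eqref{eq:diff} is valid with
$K_1=\dots=K_n=K$. It suffices to show that $F^*$ still maximizes each $\Phi_i$.

By Section~\ref{sec:primal}, $\Phi_i$ has a half-integer maximizer $F$. Put
\[
\delta_0:=\Phi_0(F^*)-\Phi_0(F),\qquad
\delta_j:=\hat F(v_j)-\hat F^*(v_j)\quad(j=1,\dots,i).
\]
These numbers are half-integer, and $|\delta_j|\le C$ for $j\ge1$. By the choice
of $F^*$, the first nonzero one among them, if any, is positive and hence at
least $\frac12$. Since $C(1+K+\dots+K^{r-1})=\frac12(K^r-1)$ for all $r\ge 0$,
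we get
\[
\Phi_i(F^*)-\Phi_i(F)=\sum\nolimits_{j=0}^{i}K^{i-j}\delta_j\ge0,
\]
as claimed. The data \eqref{eq:perturb} now have polynomial bit size and take
$O(n^2)$ arithmetic operations to compute. Thus $n+1$ programs as in
Subsection~\ref{ssec:compact} give all loads of $F^*$.

\subsection{Constructing the multiflow}

Apply \eqref{eq:ikn} to $G$ with the edge capacities $2\hat F^*(e)$, and halve
the resulting weights. By Subsection~\ref{ssec:paths}, we get a half-integer
optimal solution to ($N_\lambda$).

To solve ($N$), take $\lambda:=2\,a\cdot c+1$. We already know that ($N$) has a
half-integer optimum. A feasible half-integer multiflow of smaller value loses
at least $\lambda/2$ in the term $\lambda\val(F)$ and saves at most
$a\cdot c<\lambda/2$ in cost. Therefore the multiflow found has maximum value,
and so it is optimal for ($N$).

\section{Dual half-integrality}

\subsection{Polyhedral description}\label{ssec:poly}

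On components of $G$ without terminals we set $l:=0$, and we discard them. A
\emph{labeling} is a map $\tau\colon VG\to T$ with $\tau(s)=s$ for all $s\in T$.
Let $\Pi_\tau$ be the polyhedron of pairs of functions $x,y\colon VG\to\R_+$
satisfying
\begin{equation}\label{eq:system}
\begin{array}{lll}
\text{(i)}  & x(s)=0              & \text{for each } s\in T;\\[2pt]
\text{(ii)} & y(v)-x(v)\ge a(v)   & \text{for each } v\in VG;\\[2pt]
\text{(iii)}& y(u)-x(v)\ge 0      & \text{for each ordered pair $u,v$ of adjacent nodes};\\[2pt]
\text{(iv)} & y(u)+y(v)\ge\lambda & \text{for each edge $uv$ with } \tau(u)\ne\tau(v).
\end{array}
\end{equation}

\begin{lemma}\label{lm:system}
A rational function $l$ on $VG$ is feasible for $(D_\lambda)$ if and only if
$l=y-x-a$ for some labeling $\tau$ and some $(x,y)\in\Pi_\tau$.
\end{lemma}

\begin{proof}
Put $\ell:=a+l$. The length of a walk is the sum of $\ell$ over its nodes,
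counted with repetitions.

Suppose that $l$ is feasible. For each node $v$ choose a shortest path from $T$
to $v$, taking the one-node path when $v\in T$. Let $\tau(v)$ be its first node
and $y(v)$ its length, and put $x(v):=y(v)-\ell(v)\ge0$. Then (i) and (ii) are
immediate, and (iii) is the inequality $y(v)\le y(u)+\ell(v)$. In (iv), the
edge $uv$ and the paths chosen for $u$ and $v$ form a walk of length $y(u)+y(v)$
between different terminals. By \eqref{eq:walk}, this length is at
least~$\lambda$.

Now suppose that $\ell=y-x$ with $(x,y)\in\Pi_\tau$. Then $l\ge0$ by (ii). For
any path $Q=u_0u_1\dots u_k$ with $u_0\in T$, conditions (i) and (iii) give
\[
\ell(Q)=y(u_k)+\sum\nolimits_{j=1}^{k}\bigl(y(u_{j-1})-x(u_j)\bigr)\ge y(u_k).
\]
The ends of a $T$-path $P$ have different labels, so $P$ has an edge $uv$ with
$\tau(u)\ne\tau(v)$. Apply the last inequality to the two paths left by deleting
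this edge from $P$. Together with (iv), it gives
$\ell(P)\ge y(u)+y(v)\ge\lambda$.
\end{proof}

The next lemma is a well-known property of systems of this shape.

\begin{lemma}\label{lm:vertex}
Every vertex of $\Pi_\tau$ is half-integer.
\end{lemma}

\begin{proof}
Write $z=(x,y)$. Each constraint of $\Pi_\tau$ compares an expression $z_i$ or
$z_i\pm z_j$ with an integer. For $r\in\R$, let $\sigma(r)$ be $1$ if the
fractional part of $r$ lies in $(0,\frac12)$, $-1$ if it lies in $(\frac12,1)$,
and $0$ otherwise. The function $\sigma$ is odd and has period 1. Hence
$z_i\in\Z$ implies $\sigma(z_i)=0$, and $z_i\pm z_j\in\Z$ implies
$\sigma(z_i)\pm\sigma(z_j)=0$.

Applying $\sigma$ coordinatewise, we see that every constraint tight at a point
$z\in\Pi_\tau$ stays tight at $z+\varepsilon\sigma(z)$ and
$z-\varepsilon\sigma(z)$. So both points lie in $\Pi_\tau$ for small
$\varepsilon>0$. If $z$ is a vertex, this forces $\sigma(z)=0$.
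\end{proof}

Take an optimal solution to ($D_\lambda$) and the labeling $\tau$ that
Lemma~\ref{lm:system} provides for it. By that lemma, the minimum of
$c\cdot(y-x-a)$ on $\Pi_\tau$ equals $\opt(a,\lambda)$. As $\Pi_\tau$ lies in the
nonnegative orthant, the minimum is attained at a vertex $(x,y)$. By the two
lemmas, $l:=y-x-a$ is a half-integer optimal solution to ($D_\lambda$).

In particular, $\opt(a,\lambda)=c\cdot l$ is half-integer. This proves
Proposition~\ref{prop:value}, and with it all existence claims of
Theorem~\ref{th:main}.\qed

\subsection{The algorithm}\label{ssec:dualalg}

Find a rational optimal solution to ($D_\lambda$) as in
Subsection~\ref{ssec:compact}, and obtain $\tau$ by a shortest path computation.
It remains to find a vertex of $\Pi_\tau$ minimizing $c\cdot(y-x-a)$.

Scan the inequalities of $\Pi_\tau$, including $x,y\ge0$. Turn the current one
into an equality whenever the resulting system still contains a minimizer. Each
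test is an instance of \eqref{eq:tardos}. The final system defines a face
containing an optimal vertex $z$. Every inequality tight at $z$ has become an
equality, so this face is $\{z\}$, and solving the system yields $z$. The proof
of Theorem~\ref{th:main} is complete.

\section*{Appendix: Paths in inner Eulerian graphs}

We prove Lemma~\ref{lm:euler} by the classical method of contraction and
splitting off (cf.~\cite{lov}), using induction on $|VH|+|EH|$. Since inner
degrees are even, $d(X)-d(s)$ is even for every $s$-set $X$. So there are two
cases.

\medskip
\emph{Case 1: $d(X)=d(s)$ for some $s\in T$ and some $s$-set $X\ne\{s\}$.}
Contract $X$ into the terminal $s$ and delete loops. The remaining nodes keep
their degrees, and each cut of the new graph is a cut of $H$. So the hypotheses
persist, and induction gives a family of paths. Each of the $d(s)$ edges leaving
$X$ is the first edge of exactly one path of the family starting at $s$.

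In $H$, every set $Y$ with $s\in Y\subseteq X$ has $d(Y)\ge d(s)$. By Menger's
theorem, there are $d(s)$ edge-disjoint paths from $s$ to $VH-X$, each with only
its last node outside $X$. Each edge leaving $X$ is the last edge of exactly one
of them. Gluing the two families along these edges gives the required paths.

\medskip
\emph{Case 2: $d(X)\ge d(s)+2$ for all $s\in T$ and all $s$-sets $X\ne\{s\}$.}
If no terminal is adjacent to an inner node, the edges between terminals are the
required paths. Otherwise let $sv$ be an edge with $s\in T$ and $v\notin T$. As
$d(\{s,v\})\ge d(s)$, there is an edge $vw$ with $w\ne s$. Replace $sv$ and $vw$
by one new edge $sw$. This lowers $d(v)$ by 2, keeps all other degrees, and
lowers each $d(X)$ by at most 2. So the hypotheses persist, and induction gives
a family of paths. In the path using the new edge, restore $sv$ and $vw$, and
remove a cycle if one appears. The ends of this path do not change.\qed

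\end{document}
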